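# Quotients of graph operators by representations of infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the quotient of a discrete or quantum graph operator by a unitary representation of a symmetry group. The graph, the group and the stabilizers may be infinite, the representation infinite dimensional, and the operator unbounded. The quotient is given by an explicit formula and represents the operator on a space of intertwiners. We determine exactly which representations always inherit self-adjointness, and which always inherit the spectrum. In particular, the finite theory holds unchanged if and only if the group is compact.

As applications, we show that the construction produces every isospectral pair of standard metric graphs with commensurate lengths, but not every isospectral pair. We also show that it decomposes family preserving graphs into one-dimensional operators.

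## 1. Introduction

Splitting a symmetric operator into pieces labelled by representations is one of the oldest uses of group theory. Band, Parzanchevski and Ben-Shach [BPB, PB] realized the pieces of a graph operator on smaller graphs, and so extended Sunada's construction of isospectral objects [Su1]. Band, Berkolaiko, Joyner and Liu [BBJL] then found a closed formula for the piece $T_\rho$, called the *quotient operator*. For a finite group acting on a finite graph, their main theorem identifies $T_\rho$ with the action of $T$ on a space of intertwiners. It follows that $T_\rho$ is self-adjoint if $T$ is, and that its spectrum lies in that of $T$. They leave infinite groups open. They also ask which of the recently found isospectral graphs the construction reproduces, and whether it explains the decompositions of non-compact graphs with spherical symmetry.

Parts of the infinite picture are known. For discrete groups acting freely there is a non-commutative Floquet–Bloch theory, in which weak containment controls spectra [Su2, Gr, LP]. Polymerakis [Po] proved inclusion of spectra under amenable coverings, assuming self-adjointness on the base. For locally compact groups, Saloff-Coste and Woess [SW] reduced transition operators to the orbit space. Their setting corresponds to the trivial representation, and our modular weights come from it. Our formula is a matrix form of the action of a Hecke algebra on fixed vectors; see [Tz]. For unbounded operators, the local-global principle [Pi, KL] characterizes self-adjointness in all representations at once. It does not say which representations inherit self-adjointness from a given one.

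Our main results are Theorem 2.4, which extends [BBJL, Theorem 2.5] to arbitrary automorphism groups of connected locally finite graphs, and Theorem 2.6, which gives the exact range of its consequences:

- The spectrum of $T_\rho$ lies in that of $T$, for every $T$, if and only if $\rho$ is weakly contained in the regular representation. (For operators that are not self-adjoint, this refers to the approximate point spectrum.)
- Self-adjointness passes from $T$ to $T_\rho$, for every $T$, if and only if $\rho$ is contained in a multiple of the regular representation.

Theorem 4.2 treats quantum graphs. It shows in particular that all quotients are self-adjoint if the edge lengths are bounded below and the potential is bounded. Two examples illustrate what is new. Both have Neumann–Kirchhoff (NK) vertex conditions.

**Example 1.1.** In the lattice $\mathbb Z\times\mathbb N_0$, give the edge from $(m,n)$ to $(m,n+1)$ length $2^{-n}$, and the edge from $(m,n)$ to $(m+1,n)$ length $8^{-n}$. The Laplacian is essentially self-adjoint on compactly supported functions. So is its quotient by every character of $\mathbb Z$, except the trivial one. The details are in Example 4.3.

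**Example 1.2.** Let $\Gamma(a,b)$ consist of three arms joined at a vertex $o$. Two arms are lassos, each an edge of length $a$ ending in a loop of length $2b$. The third consists of two parallel edges of length $b$ followed by four parallel edges of length $a$. The graphs $\Gamma(a,b)$ and $\Gamma(b,a)$ are isospectral. We prove that they arise from the quotient construction if and only if $a/b$ is rational.

Section 2 defines the quotient and proves its properties, and Section 3 gives examples. Section 4 deals with quantum graphs. Section 5 answers the two questions of [BBJL] mentioned above. Appendix A states the standard facts we use, and Appendix B proves Theorem 4.2.

## 2. Quotient operators: definitions and main properties

### 2.1. Defining the quotient operator

Throughout, $G$ is a second countable, totally disconnected, locally compact group, and $|K|$ is the left Haar measure of $K\subset G$. Representations are unitary, strongly continuous and act on separable Hilbert spaces. Inner products are linear in the first argument.

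Let $G$ act on a countable set $\mathcal P$ with compact open stabilizers $G_x$, and let $\pi$ be the permutation representation on $\ell^2(\mathcal P)$. The ratio $\delta(g):=|G_{gx}|/|G_x|$ does not depend on $x$. It is the reciprocal of the modular function, so
$$\int_G h(g^{-1})\,dg=\int_G h(g)\,\delta(g)\,dg. \tag{2.1}$$

**Definition 2.1.** A *graph operator* is a matrix $T=(T_{xy})_{x,y\in\mathcal P}$ with finitely many non-zero entries in each row and column, such that $T_{gx,gy}=T_{xy}$ for all $g\in G$. Its conjugate transpose is $T^\dagger$. As an operator on $\ell^2(\mathcal P)$, $T$ is the closure of its restriction to finitely supported functions.

Choose a set $\mathcal D$ of orbit representatives and a representation $(\rho,V_\rho)$. For $i\in\mathcal D$, let $V_\rho^{G_i}$ be the space of $G_i$-fixed vectors and $d_i\le\infty$ its dimension. Choose a unitary $\Phi_i:\mathbb C^{d_i}\to V_\rho^{G_i}$, where $\mathbb C^\infty$ means $\ell^2$. Put $\mathcal H_\rho:=\bigoplus_{i\in\mathcal D}\mathbb C^{d_i}$.

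**Definition 2.2** (Quotient operator). For $i,j\in\mathcal D$ set
$$
\begin{aligned}
[T_\rho]_{ij}&:=\frac{1}{\sqrt{|G_i||G_j|}}\,\Phi_i^*\Big(\int_G T_{i,gj}\,\delta(g)^{1/2}\rho(g)\,dg\Big)\Phi_j\\
&\phantom{:}=\sum_{y\in Gj}T_{iy}\sqrt{\frac{|G_y|}{|G_i|}}\;\Phi_i^*\rho(g_y)\Phi_j ,
\end{aligned}\tag{2.2}
$$
where $g_y$ is any element with $g_yj=y$. The *quotient operator* $T_\rho$ is the closure of this block matrix on vectors with finitely many non-zero components. The operator $T_\rho^{\max}$ is the same matrix on all $f\in\mathcal H_\rho$ whose image lies in $\mathcal H_\rho$.

The two expressions agree because $\{g:gj=y\}=g_yG_j$ has measure $|G_j|$. The sum is finite, and each row and column has finitely many non-zero blocks. For finite $G$ we have $\delta=1$, and (2.2) is the formula of [BBJL].

**Remark 2.3.** The topological assumptions lose no generality. Let $G_0$ be any group of automorphisms of a connected locally finite graph, and $\rho$ any unitary representation of $G_0$ on a separable space. The closure $G$ of $G_0$ under pointwise convergence satisfies our assumptions and has the same orbits. If $v$ is fixed by the stabilizer of $x$ in $G_0$, then $\rho(g)v$ depends only on $gx$. Hence, on the closed span of all such $v$, $\rho$ extends by strong limits to $G$, with the same fixed spaces. No other vectors enter (2.2).

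### 2.2. Fundamental property of the quotient

Call $F:\mathcal P\to V_\rho$ *equivariant* if $F(gx)=\delta(g)^{1/2}\rho(g)F(x)$. Let $\mathcal I_\rho$ be the Hilbert space of equivariant functions with
$$\|F\|^2:=\sum_{i\in\mathcal D}|G_i|^{-1}\|F(i)\|^2<\infty .$$
This norm does not depend on $\mathcal D$. The formula $(TF)(x)=\sum_yT_{xy}F(y)$ preserves equivariance. We write $T|_{\mathcal I_\rho}$ for this action on $\{F\in\mathcal I_\rho:TF\in\mathcal I_\rho\}$.

**Theorem 2.4** (Fundamental property). *For every graph operator $T$ and every representation $\rho$,*
$$T_\rho^{\max}\cong T|_{\mathcal I_\rho},\qquad (T_\rho)^*=(T^\dagger)_\rho^{\max}.$$
*The map from $T$ to the block matrix (2.2) preserves sums, products, conjugate transposes and the identity. In particular, $T_\rho$ is symmetric if $T$ is Hermitian. If $\mathcal D$ is finite, $T_\rho$ is bounded.*

For finite $G$, sending $F$ to the map $\xi\mapsto\xi\circ F$ identifies $\mathcal I_\rho$ with $\mathrm{Hom}_G(V_\rho^*,\mathbb C^{\mathcal P})$, with a multiple of the Frobenius norm. We thus recover [BBJL, Theorem 2.5]. The dual space appears because we take intertwiners to be linear.

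### 2.3. Algebraic and spectral properties

Let $\mathrm{reg}$ denote the left regular representation of $G$.

**Proposition 2.5** (Algebraic properties).

1. *If $\rho=\int^\oplus\rho_z\,d\nu(z)$, then $T_\rho\cong\int^\oplus T_{\rho_z}\,d\nu(z)$. This includes direct sums.*
2. *If $\sigma$ is a representation of a closed subgroup $H$ and $\rho=\mathrm{Ind}_H^G\sigma$, then $T_\rho\cong T_\sigma$.*
3. *$T_{\mathrm{reg}}\cong T$.*

Let $\mathrm{Spec}_{ap}(A)$ be the set of $z$ for which $A-z$ is not bounded below. For self-adjoint $A$ this is the spectrum. In the next two statements, $T$ ranges over the graph operators on all $G$-sets $\mathcal P$ as above.

**Theorem 2.6** (What a quotient inherits). *Let $\rho$ and $\sigma$ be representations of $G$.*

1. *The following are equivalent:*
   - *(a) $\rho$ is weakly contained in $\sigma$;*
   - *(b) $\mathrm{Spec}_{ap}(T_\rho)\subset\mathrm{Spec}_{ap}(T_\sigma)$ for every $T$.*
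2. *The following are equivalent:*
   - *(a) $\rho$ is contained in a multiple of $\sigma$;*
   - *(b) for every Hermitian $T$, if $T_\sigma$ is self-adjoint then so is $T_\rho$.*

**Corollary 2.7.**

1. *All quotients of all self-adjoint $T$ are self-adjoint if and only if $G$ is compact. For compact $G$, $T\cong\bigoplus_\rho I_{\deg\rho}\otimes T_\rho$, summed over the irreducible representations.*
2. *$\mathrm{Spec}_{ap}(T_\rho)\subset\mathrm{Spec}_{ap}(T)$ for all $T$ and $\rho$ if and only if $G$ is amenable.*
3. *For any $G$ and any self-adjoint $T$,*
$$\mathrm{Spec}(T)=\overline{\textstyle\bigcup_\rho\mathrm{Spec}(T_\rho)},$$
*where $\rho$ runs over the irreducible representations that are weakly contained in $\mathrm{reg}$ and have $T_\rho$ self-adjoint.*

*Proof.* Parts 1 and 2 follow from Theorem 2.6 with $\sigma=\mathrm{reg}$, Proposition 2.5 and (A1). In part 3, the inclusion $\supset$ is Theorem 2.6(1). For the other, decompose $\mathrm{reg}$ into irreducibles $\rho_z$. By (A3), almost every $\rho_z$ occurs in the union. If $\lambda$ is at positive distance from the union, the resolvents $(T_{\rho_z}-\lambda)^{-1}$ are uniformly bounded, so $\lambda\notin\mathrm{Spec}(T)$. ∎

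### 2.4. Proofs of the main results

*Proof of Theorem 2.4.* Since $\delta=1$ on compact subgroups, an equivariant $F$ is determined by the vectors $F(i)\in V_\rho^{G_i}$, and these are arbitrary. So $f_i=|G_i|^{-1/2}\Phi_i^*F(i)$ is a bijection from equivariant functions to sequences, and it is unitary from $\mathcal I_\rho$ to $\mathcal H_\rho$. For $y\in Gj$ we have $F(y)=|G_y|^{1/2}\rho(g_y)\Phi_jf_j$. Inserting this into $(TF)(i)$ gives the second form of (2.2). This proves the unitary equivalence and the claims on sums, products and the identity.

Next, $\overline{T_{i,gj}}=T^\dagger_{j,g^{-1}i}$. Applying (2.1) to the first form of (2.2) gives $[T_\rho]_{ij}^*=[(T^\dagger)_\rho]_{ji}$. Testing against vectors with one non-zero component yields the formula for the adjoint. Each block is bounded, which gives the last claim. ∎

From now on we identify $\mathcal H_\rho$ with $\mathcal I_\rho$. We will use a group average of the kind familiar from Rieffel induction [Ri]. For finitely supported $f$ and $v\in V_\rho$, put
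$$[f\otimes v](x):=\int_G\delta(g)^{1/2}f(g^{-1}x)\,\rho(g)v\,dg .$$

**Lemma 2.8.** *The functions $[f\otimes v]$ span a core of $T_\rho$, and $T_\rho[f\otimes v]=[Tf\otimes v]$. Moreover, for $F\in\mathcal I_\rho$,*
$$\langle[f\otimes v],F\rangle=\sum_xf(x)\langle v,F(x)\rangle,\qquad \langle[f\otimes v],[f'\otimes v']\rangle=\langle\rho(a_{f,f'})v,v'\rangle, \tag{2.3}$$
*where $a_{f,f'}(g):=\delta(g)^{1/2}\langle\pi(g)f,f'\rangle$ belongs to $C_c(G)$.*

*Proof.* The average is equivariant, and it commutes with $T$ because $\pi(g)$ does. For a basis vector $f=e_y$ we may assume $y\in\mathcal D$. Then $[e_y\otimes v]$ vanishes off $Gy$, and its value at $y$ is $|G_y|$ times the projection of $v$ onto $V_\rho^{G_y}$. This proves the first identity in (2.3), and shows that the averages span the vectors with finitely many non-zero components. The second identity follows from the first. ∎

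*Proof of Proposition 2.5.* (1) The fixed spaces decompose, so $\mathcal I_\rho=\int^\oplus\mathcal I_{\rho_z}\,d\nu$. Let $(v_n)$ be dense in $V_\rho$. By Lemma 2.8, for almost every $z$ the graph of $T_{\rho_z}$ is the closed span of the countably many pairs $([e_x\otimes v_n(z)],[Te_x\otimes v_n(z)])$. These pairs are measurable in $z$. Their products with bounded measurable functions of $z$ span a dense subspace of the graph of $T_\rho$. Hence that graph is the direct integral of the graphs.

(2) We use the model (A2) of the induced representation. To an $H$-equivariant $u:\mathcal P\to V_\sigma$ assign
$$F(x)(g):=\delta(g)^{1/2}u(g^{-1}x).$$
Then $F(x)$ obeys the transformation rule in (A2), $F$ is $G$-equivariant, and the assignment commutes with $T$. Its inverse is $u(x)=F(x)(1)$, which makes sense because a $G_x$-fixed vector is a locally constant function.

To compare norms, fix $i\in\mathcal D$ and let $R$ be a set of representatives for the $H$-orbits in $Gi$. The function $\beta(g)=\mathbf 1_R(g^{-1}i)/|H_{g^{-1}i}|$ satisfies $\int_H\beta(gh)\,dh=1$. By (A2) and (2.1),
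$$\|F(i)\|^2=\int_G\beta(g^{-1})\|u(gi)\|^2dg=|G_i|\sum_{r\in R}|H_r|^{-1}\|u(r)\|^2 .$$
So $u\mapsto F$ is unitary from $\mathcal I_\sigma$ onto $\mathcal I_\rho$, and it intertwines the maximal operators of both $T$ and $T^\dagger$. Taking adjoints gives $T_\sigma\cong T_\rho$.

(3) Take $H=\{1\}$. ∎

For the converse statements we turn functions on $G$ into graph operators. Let $K$ be a compact open subgroup and let $a\in C_c(G)$ be bi-$K$-invariant. On $G/K$ define
$$T^a_{hK,gK}:=|K|\,\delta(h^{-1}g)^{-1/2}a(h^{-1}g).$$
This is a graph operator, and it is Hermitian if $a=a^*$. By (2.2), for every representation $\tau$,
$$(T^a)_\tau=\tau(a)|_{V_\tau^K}. \tag{2.4}$$

*Proof of Theorem 2.6(1).* Assume (a), and suppose $T_\sigma-z$ is bounded below by $c>0$. Given finitely supported $f_1,\dots,f_n$, put
$$b_{kl}=a_{(T-z)f_k,(T-z)f_l}-c^2a_{f_k,f_l}.$$
For any representation $\tau$ and $F=\sum_k[f_k\otimes v_k]$, Lemma 2.8 gives
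$$\|(T_\tau-z)F\|^2-c^2\|F\|^2=\sum_{k,l}\langle\tau(b_{kl})v_k,v_l\rangle .$$
So the operator matrix with $(l,k)$ entry $\sigma(b_{kl})$ is positive. By (a), $\sigma(b)\mapsto\rho(b)$ extends to a $*$-homomorphism of $C^*$-algebras, and such a map preserves positivity of matrices. Hence $T_\rho-z$ is bounded below by $c$ on a core. This proves (b).

If (a) fails, then $\|\rho(a)\|>\|\sigma(a)\|$ for some $a$. By (A1) we may take $a$ bi-invariant under some $K$. For $T=T^{a^**a}$, the number $\|\rho(a)\|^2$ lies in the spectrum of the self-adjoint operator $T_\rho$, by (2.4). It exceeds $\|T_\sigma\|$, so (b) fails. ∎

*Proof of Theorem 2.6(2).* If (a) holds, $T_\rho$ is a direct summand of a multiple of $T_\sigma$, and (b) follows.

Suppose (a) fails. Take a maximal orthogonal family of subrepresentations of $\rho$, each equivalent to a subrepresentation of $\sigma$. The orthogonal complement of their sum is non-zero. By polar decomposition it has no non-zero intertwiner with $\sigma$. Its quotient is a direct summand of $T_\rho$, so we may replace $\rho$ by this complement. Choose a compact open subgroup $K$ and a unit vector $v\in V_\rho^K$.

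As there are no intertwiners, the projection $I\oplus0$ lies in the bicommutant of $\sigma\oplus\rho$. By Kaplansky's theorem it is a strong limit of operators $(\sigma\oplus\rho)(a)$ with $a=a^*\in C_c(G)$. Averaging $a$ over $K$ on both sides gives:

> $(\ast)$ For every $\varepsilon>0$ and every finite $W\subset V_\sigma^K$ there is a bi-$K$-invariant $a=a^*\in C_c(G)$ with $\|\rho(a)v\|\le\varepsilon$ and $\|\sigma(a)w-w\|\le\varepsilon$ for all $w\in W$.

Let $\mathcal P=\mathbb N_0\times G/K$. Place $32^nT^{a_n}$ on level $n$, and join $(n,x)$ to $(n+1,x)$ with weight $4^n$. The functions $a_n=a_n^*$ will be chosen below. The result is a Hermitian graph operator $T$, and on $\ell^2(\mathbb N_0;V_\tau^K)$,
$$(T_\tau f)_n=4^{n-1}f_{n-1}+32^n\tau(a_n)f_n+4^nf_{n+1},\qquad f_{-1}=0. \tag{2.5}$$

*Choice of $a_n$.* Fix a total sequence $\xi_1,\xi_2,\dots$ in the unit ball of $\ell^2(\mathbb N_0;V_\sigma^K)$, with $\xi_m$ supported on levels below $m$. Set $a_0=0$ and suppose $a_0,\dots,a_{n-1}$ are chosen. They determine the truncation $A_n$ of $T_\sigma$ to levels below $n$, which is bounded and self-adjoint. For $m\le n$ and each sign, put
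$$f=(A_n\pm\mathrm i)^{-1}\xi_m,\qquad w=4^{n-1}f_{n-1},$$
so that $\|w\|\le4^{n-1}$. Choose $a_n$ by $(\ast)$, with $\varepsilon=32^{-n}$ and these $2n$ vectors $w$.

*$T_\sigma$ is self-adjoint.* With $f$ and $w$ as above, let $\tilde f=(f_0,\dots,f_{n-1},-32^{-n}w,0,\dots)$. The vector $(T_\sigma\pm\mathrm i)\tilde f-\xi_m$ is supported on levels $n-1$, $n$, $n+1$, where it equals
$$-4^{n-1}32^{-n}w,\qquad w-\sigma(a_n)w\mp\mathrm i\,32^{-n}w,\qquad-4^n32^{-n}w .$$
Its norm is at most $2^{1-n}$. Letting $n\to\infty$ shows that both operators $T_\sigma\pm\mathrm i$ have dense range.

*$T_\rho$ is not self-adjoint.* Let $p_n=(\mathrm i/2)^nv$. For $n\ge1$ the two off-diagonal terms in (2.5) cancel. So $(T_\rho^{\max}p)_0=\tfrac{\mathrm i}2v$, and $(T_\rho^{\max}p)_n=32^n\rho(a_n)p_n$ for $n\ge1$. The latter has norm at most $2^{-n}$, so $p$ is in the domain of $T_\rho^{\max}$. Each $\rho(a_n)$ is self-adjoint, hence $\mathrm{Im}\langle T_\rho^{\max}p,p\rangle=\frac12$. Thus $T_\rho^*=T_\rho^{\max}$ is not symmetric. ∎

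**Remark 2.9** (Non-local operators). If $\rho$ is contained in a multiple of $\mathrm{reg}$, local finiteness can be dropped. Under the identification $\mathcal I_{\mathrm{reg}}\cong\ell^2(\mathcal P)$, right translation by $g$ becomes $\pi(g)$. Right translations generate the commutant of $\mathrm{reg}$, so $\mathcal I_\rho$ is the range of a projection in $B(\ell^2)\,\bar\otimes\,\pi(G)''$. This projection reduces $I\otimes T$ for every closed operator $T$ commuting with $\pi$. The part of $I\otimes T$ in its range extends Definition 2.2, and it is self-adjoint if $T$ is. For compact $G$ this applies to every $\rho$.

## 3. Examples of quotients

**Example 3.1** (The modular weight). Let $T$ be the adjacency matrix of the $(q+1)$-regular tree, $q\ge2$. Its spectrum is $[-2\sqrt q,2\sqrt q]$. For the full automorphism group, the trivial quotient is the number $q+1$. It lies outside the spectrum, in keeping with non-amenability.

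Now take the amenable subgroup fixing an end. The ratio $|G_y|/|G_x|$ equals $q$ for the neighbour $y$ of $x$ towards the end, and $1/q$ for the other $q$ neighbours. For the character $\rho=\delta^{\mathrm it}$, formula (2.2) gives $T_\rho=2\sqrt q\cos(t\log q)$. These numbers fill the spectrum. Without the weight, the trivial quotient would again be $q+1$.

**Example 3.2** (One exceptional character). In (2.5) take $G=\mathbb Z$, $K=\{0\}$, and let every $T^{a_n}$ be the discrete Laplacian on $\mathbb Z$. The quotient by the character $e^{\mathrm i\theta}$ is a Jacobi matrix with off-diagonal entries $4^n$ and diagonal entries $32^n(2-2\cos\theta)$. For $e^{\mathrm i\theta}\neq1$ it is self-adjoint by the Kato–Rellich theorem. Hence $T$ is self-adjoint by Proposition 2.5 and (A3). The vector $p_n=(\mathrm i/2)^n$ shows that the trivial quotient is not. The mechanism here is confinement by a magnetic field, as in [CTT].

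## 4. Quantum graph quotients

### 4.1. Symmetric quantum graphs

Let $\Gamma$ be a locally finite metric graph with countable edge set $\mathcal E$. Each edge is an interval $[0,\ell_e]$ carrying a bounded real potential $q_e$. Let $\gamma_Df$ and $\gamma_Nf$ list the values and the inward derivatives of $f$ at the edge ends, and put $\gamma_\pm=\gamma_D\pm\mathrm i\gamma_N$. Self-adjoint vertex conditions can be written uniquely as
$$\gamma_-f=U\gamma_+f,$$
where $U$ is a direct sum of finite unitary matrices, one for each vertex [BK, §1.4]. For NK conditions, $U=2P-I$, where $P$ projects onto vectors that are constant at each vertex. The operator $T$ is the closure of $-d^2/dx^2+q$ on the edgewise $H^2$ functions that satisfy these conditions and are supported on finitely many edges.

We call $\Gamma$ *$G$-symmetric* if $G$ acts on it with compact open edge stabilizers, preserving directions, lengths, potentials and $U$. Directions can always be preserved after inserting dummy vertices at midpoints. Then $U$ is a graph operator on the set of edge ends.

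### 4.2. The quotient graph

Let $\mathcal D$ be a set of representatives for the edge orbits. We use the same $\Phi_i$ at both ends of the edge $i$.

**Definition 4.1.** The graph $\Gamma_\rho$ has $d_i$ copies of each edge $i\in\mathcal D$, with potential $q_i$, and vertex conditions $\gamma_-f=U_\rho\gamma_+f$. The operator $T_\rho^{\max}$ acts as $-f''+qf$ on all $f=(f_i)$ with $f_i\in H^2([0,\ell_i];\mathbb C^{d_i})$ that satisfy these conditions and have $f,\,-f''+qf\in L^2(\Gamma_\rho)$. The quotient $T_\rho$ is the closure of its restriction to those $f$ with finitely many non-zero $f_i$.

By Theorem 2.4, $U_\rho$ is unitary. It is a direct sum over vertex orbits, and each summand involves finitely many $i$. Let $\mathcal I_\rho$ now consist of the families $F_e\in L^2([0,\ell_e];V_\rho)$ with
$$F_{ge}=\delta(g)^{1/2}\rho(g)F_e,\qquad\sum_{i\in\mathcal D}|G_i|^{-1}\|F_i\|^2<\infty.$$
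The operator $T|_{\mathcal I_\rho}$ acts on those $F\in\mathcal I_\rho$ that are edgewise $H^2$, satisfy the vertex conditions of $\Gamma$, and have $-F''+qF\in\mathcal I_\rho$.

**Theorem 4.2.** *Let $\Gamma$ be a $G$-symmetric quantum graph and $\rho$ any representation.*

1. *$T_\rho$ is symmetric, and $T_\rho^*=T_\rho^{\max}\cong T|_{\mathcal I_\rho}$.*
2. *Proposition 2.5, both implications (a)⇒(b) of Theorem 2.6, and Corollary 2.7(3) hold for $T$. The equivalence $T_\sigma\cong T_{\mathrm{Ind}\,\sigma}$ is given by a constant matrix that mixes only edges from the same $G$-orbit.*
3. *If $\inf\ell_e>0$ and $\sup\|q_e\|_\infty<\infty$, then $T_\rho$ is self-adjoint.*

This contains [BBJL, Theorem 4.7]. We have proved the implications (b)⇒(a) of Theorem 2.6 only for matrices. The next example shows that self-adjointness can be lost for the NK Laplacian too, so the bound on the lengths in part 3 cannot be omitted.

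**Example 4.3.** Consider the lattice of Example 1.1. Its quotient by $e^{\mathrm i\theta}$ is the interval $[0,2)$ with a loop of length $h_n=8^{-n}$ and flux $\theta$ at each point $t_n=2-2^{1-n}$. The operator is non-negative, so it is self-adjoint exactly when $f''=f$ has no non-zero $L^2$ solution satisfying the vertex conditions. Solving on the loops gives
$$f'(t_n+)-f'(t_n-)=\kappa_nf(t_n),\qquad\kappa_n=\frac{2(\cosh h_n-\cos\theta)}{\sinh h_n},$$
with $f'(0-)=0$. Up to a factor there is one solution, and it is positive and increasing on $[0,2)$.

If $e^{\mathrm i\theta}=1$, then $\kappa_n\le h_n$ is summable and $f$ is bounded. The total length is finite, so $f\in L^2$ and the quotient is not self-adjoint. Otherwise $\kappa_n\ge c\,8^n$ for some $c>0$. Then $f(t_{n+1})\ge c\,4^nf(t_n)$, so $f\notin L^2$ and the quotient is self-adjoint. By Theorem 4.2(2) and (A3), the Laplacian on the lattice is self-adjoint.

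## 5. Applications of quotient operators

### 5.1. Isospectrality

Let $\Gamma_1,\Gamma_2$ be compact quantum graphs with zero potential. We allow finitely many dummy vertices to be inserted and the edges to be redirected. Say that the pair *arises from the quotient construction* if $\Gamma_j=\Gamma_{\sigma_j}$ for some $G$-symmetric graph $\Gamma$, some representations $\sigma_j$ of closed subgroups with $\mathrm{Ind}\,\sigma_1\cong\mathrm{Ind}\,\sigma_2$, and some choice of the bases $\Phi_i$. As in [BPB], the freedom of basis is part of the method. Say that the pair is *transplantable* if a constant unitary matrix $W$, mixing only edges of equal length, maps one operator domain onto the other.

Quotients are transplantable by [BPB], and Herbrich [He] proved a converse for tiled manifolds. Brooks [Br] found isospectral regular graphs outside Sunada's original method. The following theorem answers the question in [BBJL, §5.1].

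**Theorem 5.1.**

1. *A pair arises from the quotient construction if and only if it is transplantable. A finite group always suffices.*
2. *Any two isospectral NK graphs, each with commensurate edge lengths, are quotients of one finite edge-transitive NK graph by one permutation representation.*
3. *The NK graphs $\Gamma(a,b)$ and $\Gamma(b,a)$ of Example 1.2 are isospectral. If $a/b$ is irrational, they are not transplantable.*

Part 2 covers all the equilateral NK examples in [KM, Ps]. The isospectrality in part 3 combines vertex cutting, as in [KM, FLP], with an instance of the derivative transplantation of Doyle and Herbrich [DH]. What is new there is that no transplantation of functions exists, however the edges are subdivided.

*Proof of part 1.* Necessity is Theorem 4.2(2). Conversely, let $\Gamma_1$ have $n_c$ edges of length $\ell_c$ and vertex matrix $U_1$, and let $W=\bigoplus_cW_c$ be a transplantation. Take $N\ge\max n_c$, $G=S_{N+1}$, and let $\rho$ be the standard $N$-dimensional irreducible representation. The subgroup $C_c$ fixing $n_c$ points has $\dim V_\rho^{C_c}=n_c$. Let $\Gamma$ have one vertex and, for each $c$, an orbit $G/C_c$ of loops of length $\ell_c$.

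By Schur's lemma, $U\mapsto(U_\tau)_{\tau\text{ irreducible}}$ is a $*$-isomorphism from the graph operators on the edge ends onto $\bigoplus_\tau\mathrm{End}(\mathcal H_\tau)$. So there is a unitary $U$ with $U_\rho=U_1$. Then $\Gamma_\rho=\Gamma_1$, and replacing each $\Phi_c$ by $\Phi_cW_c^*$ gives $\Gamma_2$. ∎

*Proof of part 2.* By Weyl's law the total lengths agree. Subdivide both graphs into edges of a common length $2h$, bisect these, and direct the halves towards the midpoints. Each graph now has $n$ edges of length $h$. The conditions on $\Gamma_j$ read
$$f(0)\in\mathrm{Ran}\,P_j,\quad f'(0)\in\ker P_j,\quad f(h)\in\mathrm{Ran}\,Q_j,\quad f'(h)\in\ker Q_j,$$
where $P_j,Q_j$ are orthogonal projections on $\mathbb C^n$ and $\mathrm{rank}\,Q_j=n/2$.

A pair of projections is an orthogonal sum of one-dimensional pairs and of two-dimensional pairs, the latter classified by an angle $\phi\in(0,\pi/2)$ [Ha]. The one-dimensional pairs give intervals with Neumann or Dirichlet ends. Let $n_{NN},n_{DD},n_{ND},n_{DN}$ be their numbers, the first letter referring to the end $0$. A two-dimensional pair gives the simple eigenvalues $k^2$ with $\tan kh=\pm\tan\phi$.

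The spectrum therefore determines all angles with multiplicity, as well as $n_{ND}+n_{DN}$ and $n_{NN}+n_{DD}$. The multiplicity of $0$ is $n_{NN}$. The rank of $Q_j$ gives $n_{NN}+n_{DN}=n_{DD}+n_{ND}$. So all four numbers are determined, and some unitary $W$ conjugates $(P_1,Q_1)$ to $(P_2,Q_2)$.

Let $s$ be a permutation of the edges of $\Gamma_1$ whose cycles are the sets of edges with a common initial vertex. Define $t$ likewise for terminal vertices. Let $G=\langle s,t\rangle$, with its permutation representation $\rho$ on $\mathbb C^n$. Let $\Gamma$ be the NK graph with an edge of length $h$ from $g\langle s\rangle$ to $g\langle t\rangle$ for each $g\in G$. The group acts freely and transitively on its edges. By (2.2) with $\Phi=I$, the quotients of its two NK projections are the averages of $\rho$ over $\langle s\rangle$ and $\langle t\rangle$. These are $P_1$ and $Q_1$. So $\Phi=I$ gives $\Gamma_1$, and $\Phi=W^*$ gives $\Gamma_2$. ∎

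For part 3 we need a lemma. A *trigonometric polynomial* means a finite linear combination of functions $e^{\mathrm ikt}$ of $k$, with arbitrary real $t$. Put
$$p(x,y)=\cos x\cos y-2\sin x\sin y=\tfrac32\cos(x+y)-\tfrac12\cos(x-y),$$
and let $\mathcal R$ be the set of real $k$ with $p(ka,kb)=0$.

**Lemma 5.2.** *Let $a/b$ be irrational. If a product of two trigonometric polynomials vanishes on $\mathcal R\cap(0,\infty)$, then one factor vanishes on all of $\mathcal R$.*

*Proof.* Choose rationally independent $\omega_1=a/N,\ \omega_2=b/N,\ \omega_3,\dots,\omega_n$, with $N\in\mathbb N$, whose integer span contains all the frequencies. The factors are then $\Psi_1(k\omega)$ and $\Psi_2(k\omega)$, with $\Psi_1,\Psi_2$ entire and $2\pi\mathbb Z^n$-periodic. Let
$$Z=\{\theta\in\mathbb C^n:p(N\theta_1,N\theta_2)=0\}.$$

In linear coordinates, $Z=C\times\mathbb C^{n-2}$, where $C=\{3\cos\alpha=\cos\beta\}$. The curve $C$ is smooth. It is also connected. Indeed, projection to $\alpha$ is a branched covering of $\mathbb C$, so every point can be joined to the fibre over $\alpha=\pi/2$. That fibre lies on the real arc $\alpha=\arccos(\frac13\cos\beta)$, $\beta\in\mathbb R$.

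At a real zero of $p$ we have $|\sin(x+y)|\ge\sqrt8/3$, and so
$$a\,\partial_xp+b\,\partial_yp=-\tfrac32(a+b)\sin(x+y)+\tfrac12(a-b)\sin(x-y)\ne0 .$$
Thus $Z\cap\mathbb R^n$ is a real hypersurface transverse to $\omega$. By Kronecker's theorem, the points $k\omega$ with $k\in\mathcal R\cap(0,\infty)$ are dense in it modulo $2\pi\mathbb Z^n$. Hence $\Psi_1\Psi_2$ vanishes on the real points of $Z$, and therefore on an open subset of $Z$. Since $Z$ is a connected complex manifold, one factor vanishes on all of $Z$. ∎

*Proof of part 3.* The symmetries split the Laplacian of $\Gamma(a,b)$ into three parts.

- Functions that are odd on a loop, or sum to zero over parallel edges, give three Dirichlet intervals of length $a$ and three of length $b$.
- Functions that are even on the loops and odd under exchange of the lassos give the simple eigenvalues $k^2$ with $k\in\mathcal R$, $k>0$.
- The remaining functions live on a path with lengths $(b,a,b,a)$, weights $(4,2,2,4)$ and Neumann ends. Its eigenvalues are simple.

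Exchanging $a$ and $b$ reverses the path and preserves the other two spectra. So the graphs are isospectral.

Now let $a/b$ be irrational and suppose that a transplantation $W$ exists. We may take it real. Indeed, the domains are invariant under conjugation, so $X=\mathrm{Re}\,W+\lambda\,\mathrm{Im}\,W$ maps the first domain to the second and $X^T$ maps back. For some real $\lambda$ the matrix $X$ is invertible. Then $X(X^TX)^{-1/2}$ is a real transplantation, because $(X^TX)^{-1/2}$ is a polynomial in $X^TX$.

Fix $k\in\mathcal R$, $k>0$. By irrationality, $m(k):=\sin2ka\,\sin2kb\ne0$. On an arm with successive lengths $a,b$, define
$$\psi_{ab}=\frac{\sin kx}{\sin ka}\ \text{ on the first part},\qquad\psi_{ab}=\frac{\cos kt}{\cos kb}\ \text{ on the second}.$$
Here $x$ is the distance from $o$, and $t$ is the distance from the far end of the arm. Since $\cot ka=2\tan kb$, its squared norm on a lasso is
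$$N_{ab}=\frac a{2\sin^2ka}+\frac b{\cos^2kb},\qquad\text{and}\qquad N_{ab}=2\tan^2(kb)\,N_{ba}.$$

Put $\eta=\sin kb/\sin ka$. List the values of a function on the two lassos and on the third arm, in that order. Then
$$
\begin{aligned}
u_1&=(\psi_{ab},\,-\psi_{ab},\,0),&u_2&=(\psi_{ab},\,\psi_{ab},\,-\eta\psi_{ba})&&\text{on }\Gamma(a,b),\\
w_1&=(\psi_{ba},\,-\psi_{ba},\,0),&w_2&=(-\eta\psi_{ba},\,-\eta\psi_{ba},\,\psi_{ab})&&\text{on }\Gamma(b,a)
\end{aligned}
$$
are orthogonal eigenfunctions for $k^2$. They span the eigenspaces, by the splitting above and because $m(k)\neq0$. Also $\|u_2\|=\|w_2\|$. Write $Wu_i=\sum_jc_{ij}w_j$. Comparing Gram determinants gives
$$(\det c)^2=N_{ab}/N_{ba}=2\tan^2kb .$$

Let $y_1,y_2$ be the vertices where the loops of $\Gamma(b,a)$ are attached, and set $D(k)=\det\big[(Wu_i)(y_j)\big]$. The values of $w_1$ at these vertices are $1,-1$, and those of $w_2$ are $-\eta,-\eta$. So $D=-2\eta\det c$, and $D^2=8\eta^2\tan^2kb$.

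On the other hand, $(Wu_i)(y_j)$ is a fixed linear combination of values of $u_i$ at fixed points. Each such value, multiplied by $m(k)$, is an even trigonometric polynomial in $k$. Hence $m^2D$ agrees on $\mathcal R\cap(0,\infty)$ with an even trigonometric polynomial $E$. The function $O=\sqrt8\,m^2\eta\tan kb$ is an odd trigonometric polynomial with no zeros on $\mathcal R$.

We have shown that $(E-O)(E+O)$ vanishes on $\mathcal R\cap(0,\infty)$. By Lemma 5.2, $E=\pm O$ on all of $\mathcal R$, with one fixed sign. Since $\mathcal R=-\mathcal R$, parity forces $O=0$ on $\mathcal R$. This is a contradiction. ∎

### 5.2. Spectral decomposition of family preserving graphs

Naimark and Solomyak [NS] decomposed the Laplacian on a radial tree into one-dimensional operators. Breuer and Keller [BrK] and Breuer and Levi [BL] extended this to family preserving graphs, without using representations. Both [BBJL, §5.2] and [BL, §1] ask how the two approaches are related.

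We follow the definition in [BL]. Take an infinite, simple, connected, locally finite rooted graph with spheres $S_n$ about the root, and with no edges inside a sphere. It is *family preserving* if, for all $u,v\in S_n$:

- **(i)** if $u,v$ have a common neighbour in $S_{n-1}$, some rooted automorphism sends $u$ to $v$ and fixes all $S_m$, $m<n$, pointwise;
- **(ii)** if $u,v$ have a common neighbour in $S_{n+1}$, some rooted automorphism sends $u$ to $v$ and fixes all $S_m$, $m>n$, pointwise.

The group $G$ of rooted automorphisms is compact. By (i) and induction on $n$, it is transitive on each sphere.

**Theorem 5.3.** *In a family preserving graph, $\dim V_\rho^{G_x}\le1$ for every irreducible $\rho$ and every vertex or edge $x$. Consequently, in the decomposition $T\cong\bigoplus_\rho I_{\deg\rho}\otimes T_\rho$:*

1. *if $T$ is a graph operator linking only equal or adjacent spheres, each $T_\rho$ is a scalar tridiagonal matrix;*
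2. *if $T$ is a $G$-symmetric quantum graph operator, each $\Gamma_\rho$ is a chain of intervals, with at most one between any two consecutive spheres.*

Unlike [BL], we need no lower bound on the edge lengths. The theorem does not cover the wider class of path commuting graphs in [BrK].

*Proof.* Consider first a finite graph with layers $S_0,\dots,S_M$, where $S_0$ and $S_M$ are single points. Assume that edges join consecutive layers, that every vertex lies on a path of length $M$ from $S_0$ to $S_M$, and that (i) and (ii) hold for layer-preserving automorphisms. We claim that any two such paths are exchanged by an automorphism. We use induction on $M$, the case $M\le1$ being trivial.

By (ii), two vertices of $S_n$ with one common neighbour in $S_{n+1}$ have all such neighbours in common. So the edges between $S_n$ and $S_{n+1}$ form disjoint complete bipartite graphs. Let $Y_n$ be the set of these, for $0\le n\le M-1$. Regard each $u\in S_n$, $0<n<M$, as an edge joining the members of $Y_{n-1}$ and $Y_n$ that contain it. This gives a multigraph $Y$ with one layer fewer. It has the same automorphisms as the original graph, and its edge paths across all layers correspond to the original paths.

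The underlying simple graph $\bar Y$ satisfies the hypotheses of the claim. For (i), let $A,A'\in Y_n$ be joined to the same member of $Y_{n-1}$ by edges $u,u'\in S_n$. Then $u,u'$ have a common neighbour in $S_{n-1}$. The automorphism given by (i) sends $A$ to $A'$ and fixes every member of $Y_m$ for $m<n$. Condition (ii) follows in the same way.

By induction, the images in $\bar Y$ of two given paths are exchanged by an automorphism of $\bar Y$. By transitivity on $S_n$, all bundles of parallel edges between $Y_{n-1}$ and $Y_n$ have the same size. So this automorphism lifts to $Y$, using arbitrary bijections between bundles. We choose the bijections so as to exchange the two edge paths. This proves the claim.

Return to the infinite graph, and take two geodesics of equal length starting at the root. Apply the claim to a large ball with one extra vertex joined to its last sphere. We obtain automorphisms of arbitrarily large balls that exchange the two geodesics. A subsequence converges pointwise to an element of $G$.

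Thus any two vertices in one sphere, and any two edges between the same two spheres, are exchanged by an element of $G$. Every $G$-invariant matrix on such an orbit is therefore symmetric. So these matrices commute, and the permutation representation on the orbit is multiplicity-free (Gelfand's trick). By Frobenius reciprocity, $\dim V_\rho^{G_x}\le1$. The two consequences now follow from Definitions 2.2 and 4.1. ∎

## Appendix A. Facts from representation theory

These facts can be found in [Di, Fo]; for unbounded direct integrals see [Nu].

**(A1)** For $a\in C_c(G)$ put $\rho(a)=\int a(g)\rho(g)\,dg$ and $a^*(g)=\delta(g)\overline{a(g^{-1})}$. The representation $\rho$ is *weakly contained* in $\sigma$ if $\|\rho(a)\|\le\|\sigma(a)\|$ for all $a$. Every representation is weakly contained in $\mathrm{reg}$ if and only if $G$ is amenable. Every representation is contained in a multiple of $\mathrm{reg}$ if and only if $G$ is compact. In the latter case, $\mathrm{reg}$ is the sum of $\deg\rho$ copies of each irreducible $\rho$.

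By Kaplansky's theorem, every self-adjoint element of $\rho(G)''$ is a strong limit of operators $\rho(a)$ with $a=a^*$. Compact open subgroups form a neighbourhood base of the identity. Hence vectors fixed by some such subgroup are dense in $V_\rho$, and functions in $C_c(G)$ that are bi-invariant under some such subgroup are dense in $L^1(G)$.

**(A2)** Let $\delta_H$ be the analogue of $\delta$ for a closed subgroup $H$. The representation $\mathrm{Ind}_H^G\sigma$ acts by left translation on the measurable functions $f:G\to V_\sigma$ with
$$f(gh)=\big(\delta(h)/\delta_H(h)\big)^{1/2}\sigma(h)^{-1}f(g),\qquad\|f\|^2=\int_G\beta(g)\|f(g)\|^2dg<\infty .$$
Here $\beta\ge0$ is any Borel function with $\int_H\beta(gh)\,dh=1$ for all $g$.

**(A3)** Every representation is a direct integral of irreducible ones, almost all of which are weakly contained in it. A direct integral of closed symmetric operators is self-adjoint if and only if almost all its fibres are.

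## Appendix B. Proof of Theorem 4.2

*Part 1.* The map $f_i=|G_i|^{-1/2}\Phi_i^*F_i$ is unitary from $\mathcal I_\rho$ onto $L^2(\Gamma_\rho)$ and commutes with the differential expression. By Theorem 2.4 applied to $U$, it turns the vertex conditions of $\Gamma$ into those of $\Gamma_\rho$. Hence $T_\rho^{\max}\cong T|_{\mathcal I_\rho}$.

For $f,h\in\mathrm{Dom}(T_\rho^{\max})$, integration by parts gives
$$\langle T_\rho^{\max}f,h\rangle-\langle f,T_\rho^{\max}h\rangle=\frac1{2\mathrm i}\big(\langle\gamma_+f,\gamma_+h\rangle-\langle\gamma_-f,\gamma_-h\rangle\big), \tag{B.1}$$
provided $f$ has finitely many non-zero components. The right side vanishes, because $U_\rho$ is unitary on each vertex orbit. So $T_\rho$ is symmetric and $T_\rho^{\max}\subset T_\rho^*$.

For $f$ supported on finitely many edges, define $[f\otimes v]$ as in Section 2.4. The identities (2.3) hold with the same proof, the sum becoming an integral over $\Gamma$. Let $\mathcal C$ be the span of the averages $[f\otimes v]$ for which $f$ is also edgewise $H^2$ and satisfies the vertex conditions. Then $\mathcal C\subset\mathrm{Dom}(T_\rho)$ and $T_\rho[f\otimes v]=[Tf\otimes v]$.

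Suppose the adjoint of $T_\rho|_{\mathcal C}$ maps $F$ to $R$. By (2.3), for all such $f$ and all $v$,
$$\int_\Gamma Tf\,\overline{\langle F,v\rangle}=\int_\Gamma f\,\overline{\langle R,v\rangle}.$$
Taking $f$ supported inside an edge shows that $F$ is edgewise $H^2$ and that $-F''+qF=R$. Taking $f$ supported near a vertex shows that each $\langle F,v\rangle$, and hence $F$, satisfies the vertex conditions. Therefore
$$(T_\rho|_{\mathcal C})^*\subset T_\rho^{\max}\subset T_\rho^*\subset(T_\rho|_{\mathcal C})^*,$$
and all these operators coincide. In particular $\mathcal C$ is a core, so all of Lemma 2.8 holds for quantum graphs.

*Part 2.* The proof of Proposition 2.5(1) carries over once the $e_x$ are replaced by a countable family of functions $f$ as above, dense in the graph norm on each finite set of edges.

For induction, take the unitary map from Proposition 2.5(2) with $\mathcal P=\mathcal E$, and apply it pointwise along the edges. It respects the $G$-orbits, on each of which the length and the potential are fixed. It also intertwines $U_\sigma$ with $U_\rho$. So it intertwines the maximal operators, and hence their adjoints. Taking $H=\{1\}$ gives $T_{\mathrm{reg}}\cong T$.

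The implications (a)⇒(b) of Theorem 2.6 and Corollary 2.7(3) used only Proposition 2.5, Lemma 2.8 and Appendix A, so they hold as well.

*Part 3.* If the lengths are bounded below, the one-dimensional trace inequality gives
$$\|\gamma_\pm f_i\|^2\le C\big(\|f_i\|^2+\|f_i''\|^2\big)$$
with $C$ independent of $i$. If the potential is also bounded, every $f\in\mathrm{Dom}(T_\rho^{\max})$ has $f''\in L^2$, and hence square-summable boundary data. Then (B.1) holds for all $f$ and $h$ in this domain, and its right side vanishes. Thus $T_\rho^*$ is symmetric, and $T_\rho$ is self-adjoint. ∎

## References

[BBJL] R. Band, G. Berkolaiko, C. H. Joyner, W. Liu, *Quotients of graph operators by symmetry representations*, arXiv:1711.00918.

[BK] G. Berkolaiko, P. Kuchment, *Introduction to quantum graphs*, AMS, 2013.

[BL] J. Breuer, N. Levi, *On the decomposition of the Laplacian on metric graphs*, Ann. Henri Poincaré 21 (2020), 499–537.

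[BPB] R. Band, O. Parzanchevski, G. Ben-Shach, *The isospectral fruits of representation theory: quantum graphs and drums*, J. Phys. A 42 (2009), 175202.

[Br] R. Brooks, *Non-Sunada graphs*, Ann. Inst. Fourier 49 (1999), 707–725.

[BrK] J. Breuer, M. Keller, *Spectral analysis of certain spherically homogeneous graphs*, Oper. Matrices 7 (2013), 825–847; erratum, 16 (2022), 1041–1044.

[CTT] Y. Colin de Verdière, N. Torki-Hamza, F. Truc, *Essential self-adjointness for combinatorial Schrödinger operators III: magnetic fields*, arXiv:1011.6492.

[DH] P. Doyle, P. Herbrich, *Changing gears: isospectrality via eigenderivative transplantation*, arXiv:1509.03549.

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[FLP] J. S. Fabila-Carrasco, F. Lledó, O. Post, *A geometric construction of isospectral magnetic graphs*, arXiv:2208.07280.

[Fo] G. B. Folland, *A course in abstract harmonic analysis*, CRC Press, 1995.

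[Gr] M. J. Gruber, *Non-commutative Bloch theory*, arXiv:math-ph/0006021.

[Ha] P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.

[He] P. Herbrich, *On inaudible properties of broken drums*, arXiv:1111.6789.

[KL] J. Kaad, M. Lesch, *A local global principle for regular operators in Hilbert C\*-modules*, arXiv:1107.2372.

[KM] P. Kurasov, J. Muller, *On isospectral metric graphs*, arXiv:2112.04230.

[LP] F. Lledó, O. Post, *Generating spectral gaps by geometry*, arXiv:math-ph/0406032.

[NS] K. Naimark, M. Solomyak, *Geometry of Sobolev spaces on regular trees and the Hardy inequalities*, Russ. J. Math. Phys. 8 (2001), no. 3.

[Nu] A. E. Nussbaum, *Reduction theory for unbounded closed operators in Hilbert space*, Duke Math. J. 31 (1964), 33–44.

[PB] O. Parzanchevski, R. Band, *Linear representations and isospectrality with boundary conditions*, J. Geom. Anal. 20 (2010), 439–471.

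[Pi] F. Pierrot, *Opérateurs réguliers dans les C\*-modules et structure des C\*-algèbres de groupes de Lie semisimples complexes simplement connexes*, J. Lie Theory 16 (2006), 651–689.

[Po] P. Polymerakis, *On the spectrum of differential operators under Riemannian coverings*, arXiv:1803.03223.

[Ps] M.-E. Pistol, *Generating isospectral but not isomorphic quantum graphs*, arXiv:2104.12885.

[Ri] M. A. Rieffel, *Induced representations of C\*-algebras*, Adv. Math. 13 (1974), 176–257.

[Su1] T. Sunada, *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985), 169–186.

[Su2] T. Sunada, *Unitary representations of fundamental groups and the spectrum of twisted Laplacians*, Topology 28 (1989), 125–132.

[SW] L. Saloff-Coste, W. Woess, *Transition operators, groups, norms, and spectral radii*, Pacific J. Math. 180 (1997), 333–367.

[Tz] K. Tzanev, *Hecke C\*-algebras and amenability*, J. Operator Theory 50 (2003), 169–178.
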